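\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\we}{\wedge}
\newcommand{\wt}{\widetilde}
\newcommand{\und}{\underline}
\newcommand{\sub}{\subset}
\newcommand{\at}{\operatorname{at}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Cone}{\operatorname{Cone}}
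\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title[Matrix factorizations in positive characteristic]
{Atiyah class and Chern character for global matrix factorizations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Polishchuk expressed the boundary-bulk map for global matrix factorizations in characteristic zero
through the exponential of the Atiyah class. We extend their theorem to every characteristic $p\ge d+2$, where
$d$ is the dimension of the critical locus, with no restriction on the dimension of the ambient scheme.
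The bound is sharp. For $p=d+1$ the Hochschild homology is still computed by twisted differential forms, but the
formula has $p$ in the denominator. For $p\le d$ the description of the Hochschild homology itself can fail.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth scheme of dimension $n$ over a field $k$, let $w$ be a regular function on $X$, and set
$K=(\Om^\bullet_X,dw\we)$. Recall that Kim and Polishchuk \cite{KP} associate with a matrix factorization $E$ of $w$
its {\it Atiyah class}
$$\hat{\at}(E)\in\Hom^0_{\MF(w)}(E,L_w^\vee\ot E), \qquad L_w^\vee=[\OO_X\xrightarrow{dw}\Om^1_X].$$
Their main result, \cite[Theorem A]{KP}, assumes that $k$ has characteristic zero and that $w$ vanishes on its
critical locus. It states that the Hochschild-Kostant-Rosenberg (HKR) isomorphism $HH_*(\MF(w))\simeq H^*(X,K)$ turns
the boundary-bulk map into $x\mapsto\str(\exp(\at(E))\cdot x)$. For $x=\id_E$ this is a formula for the Chern character.
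Both the isomorphism and the exponential involve division by $n!$.

In this paper we find the range of characteristics $p$ in which this theorem holds. The range is governed by the dimension
$d$ of the critical locus $\Si=\{dw=0\}$, and does not depend on $n$.

If $N!$ is invertible in $k$, then dividing $i$-forms by $N(N-1)\cdots(N-i+1)$ identifies $S^NL_w^\vee$ with
$K^{\le N}:=K/\Om_X^{>N}$. Hence the $N$th iterate of $\hat{\at}(E)$ gives a {\it truncated exponential}
$$\exp_N(\at(E)):E\to K^{\le N}\ot E.$$
The exponential of \cite{KP} is the case $N=n$. In characteristic $p$ one has to stop at $N=p-1$. This is far from enough
when $n$ is large, since $K$ is exact in degrees $<n-d$. However, the truncated exponential is multiplicative: it is induced by
a homomorphism of simplicial commutative algebras defined on the Hochschild complex of $\OO_X$. We recover the missing
terms from this property.

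\medskip

\noindent
{\bf Main construction} (see Sec.\ \ref{key-sec}). {\it Assume that $p\ge d+2$. Then along $\Si$ the homomorphism
inducing $\exp_{p-1}$ lifts to an untruncated homomorphism of simplicial commutative algebras. A lifting gives classes
$$\exp(\at(E))\in\Hom^0_{\MF(w)}(E,K\ot E),$$
which are functorial in $E$ and project to $\exp_{p-1}(\at(E))$. For $p\ge d+3$ these classes do not depend on the lifting.}

\medskip

We make no assumption on the critical values of $w$. Let $Z=\{x\in X: w\in\fm_x^2\}$ be the singular locus of the
zero fiber. It is a closed subset of $\Si$, equal to $\Si\cap w^{-1}(0)$ when $k$ is perfect. Thus, over a perfect field,
the supports in the next theorem can be omitted if $w$ vanishes on $\Si$.

\medskip

\noindent
{\bf Theorem A}. {\it Let $k$ be a field of characteristic $p>0$.

\noindent
(i) If $p\ge d+2$, then there is a canonical isomorphism
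\begin{equation}\label{main-eq}
HH_*(\MF(w))\simeq H^*_Z(X,(\Om_X^\bullet,dw\we)).
\end{equation}
For every matrix factorization $E$ of $w$, and for every choice of the lifting above, it identifies the boundary-bulk map
$\Hom^*_{\MF(w)}(E,E)\to HH_*(\MF(w))$ with the map obtained by applying $H^*_Z(X,\cdot)$ to
$$\und{\End}(E)\to(\Om_X^\bullet,dw\we): x\mapsto\str(\exp(\at(E))\cdot x).$$

\noindent
(ii) If $p=d+1$, then the two sides of \eqref{main-eq} are still isomorphic as $\Z/2$-graded vector spaces.}

\medskip

The next result shows that the formula in (i) is the reduction modulo $p$ of the formula of \cite{KP}, and that such a
reduction does not exist in general for $p=d+1$.

\medskip

\noindent
{\bf Theorem B}. {\it Let $X$ be smooth over a discrete valuation ring $V$ of mixed characteristic $(0,p)$. Assume that the
critical locus of $w$ has codimension $\ge c$ in both fibers. For $E\in\MF(w)$ and $x\in\Hom^*_{\MF(w)}(E,E)$, let $\tau^q(x)$
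be the component of cohomological degree $q$ of the class $\str(\exp(\at(E))\cdot x)$ on the generic fiber.

\noindent
(i) For $q<c+2(p-1)$ the class $\tau^q(x)$ extends canonically to a class in $H^q(X,K)$. If the critical loci in both fibers
have dimension $\le p-2$, then all the components extend, and their sum restricts on the special fiber to the class
of Theorem A(i), with supports forgotten.

\noindent
(ii) For every $V$ there is an example with $c=2$ and critical loci of dimension $p-1$ in which $\tau^{c+2(p-1)}(\id_E)$
does not extend to $X$.}

\medskip

Finally, the bound in Theorem A(ii) is also sharp, for every prime.

\medskip

\noindent
{\bf Theorem C}. {\it Let $k$ be algebraically closed of characteristic $p>0$, and let $d\ge p$. There exist a smooth
quasiprojective scheme $X$ of dimension $d+1$ and a function $w$ on $X$, whose critical locus is projective of dimension $d$
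and coincides with $w^{-1}(0)$ as a set, such that}
$$\dim HH_*(\MF(w))<\dim H^*(X,(\Om_X^\bullet,dw\we))<\infty.$$

\medskip

The theorem of \cite{KP} was preceded by the local formula of Polishchuk and Vaintrob \cite{PV}, which has no denominators,
and by the work of Platt \cite{Platt}. It has since been extended to negative cyclic homology \cite{CKK} and to Deligne-Mumford
stacks \cite{CKS}, and there is an HKR theorem in the quasi-smooth case \cite{KS}. These extensions are in characteristic zero.
For affine $X$, Walker \cite{Walker} proved that an isomorphism \eqref{main-eq} exists in every characteristic.

For $w=0$, when $d=n$, the HKR decomposition holds if $p>n$ by Yekutieli \cite{Yek}. It also holds if $p=n$ and $X$ is proper, by
Antieau and Vezzosi \cite{AV}. Theorem C shows that the latter result has no analog in terms of $d$ for $w\ne0$.
Antieau, Bhatt and Mathew \cite{ABM} gave counterexamples with $w=0$ and $n=2p$. As in their work, our nonzero differential comes
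from a $\mu_p$-torsor. Theorem B is an analog of the first range of the integrality theorem of Adams \cite{Adams}.

The proof of Theorem A starts from a filtration on the sheafified Hochschild complex whose quotients are even shifts of $K$.
We split $p-1$ consecutive steps of it canonically, using derived symmetric powers. The idea of propagating a splitting
multiplicatively from $1$-forms goes back to Deligne and Illusie \cite{DI}. Splittings of bounded length were obtained by Achinger
and Suh \cite{AS} for the de Rham complex, and by Mundinger \cite{Mun} for the Hochschild complex with $w=0$.
The number $d$ enters in two ways. The cohomology of $K$ lies in degrees $[n-d,n+d]$, and the obstructions to a multiplicative
lifting lie in cohomology groups of $\Si$ of degree $\ge p-1$.
Note that the terms of degree $\ge p$ in the exponential are obtained by obstruction theory, and we do not give a closed \v{C}ech
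formula for them.

\medskip

\noindent
{\it Conventions and notation}. Schemes are separated and of finite type over $k$. The base $k$ is a field, except that in
Sections \ref{bar-sec}--\ref{split-sec} it can also be a discrete valuation ring. We write $\Om^i$ for $\Om^i_{X/k}$, and place
it in degree $i$ in $K$. We identify $\Z/2$-graded complexes with dg-modules over $k[u^{\pm1}]$, $\deg(u)=2$, and take
Hochschild homology over this ring. Thus, the $\Z/2$-graded version of $K$ is $K[u^{\pm1}]$, and we denote it simply by $K$
when no confusion can arise. The $\Z/2$-graded derived category of $\OO_X$-modules is denoted by $D(X)$.
We identify simplicial modules with their normalized chain complexes. These have lower indices, and $\tau_{\ge i}$ is the
canonical truncation in homological degrees $\ge i$.

\section{Hochschild homology and its filtration}

\subsection{Restriction to the diagonal}

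Set $\wt w=w\ot1-1\ot w$, and let $\OO_\De^{\wt w}\in\MF(X^2,\wt w)$ be the structure sheaf of the diagonal. We put
$$\HH=\De^*\OO_\De^{\wt w}\in D(X).$$
Applying $\De^*$ to the evaluation map $E\boxtimes E^\vee\to\OO_\De^{\wt w}$ gives the sheafified boundary-bulk map
$\beta_E:\und{\End}(E)\to\HH$ of \cite[Sec.\ 3.1]{KP}. The following statement is known for affine $X$ \cite{Walker}, and
under restrictions on the critical values \cite[Appendix B]{EP}. We include a proof of the general case.

\begin{prop}\label{diag-prop}
The complex $\und{\End}(E)$ is acyclic outside $Z$. There is a canonical isomorphism $HH_*(\MF(w))\simeq H^*_Z(X,\HH)$, under
which the boundary-bulk map is induced by $\beta_E$.
\end{prop}

\begin{proof}
Over the local ring of a point $x$, a matrix factorization is the sum of a contractible one and one whose differential has
entries in $\fm_x$. So all matrix factorizations are locally contractible outside $Z$.

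For $x\in Z$, let $E_x$ be a locally free factorization isomorphic to the structure sheaf of the closure of $x$. Over the local
ring of $x$ it is isomorphic to the Koszul factorization of $w=\sum a_it_i$, where $(t_i)$ is a regular system of parameters and
$a_i\in\fm_x$. Hence the fiber of $E_x$ at $x$ is not acyclic.

We work in the coderived category of quasicoherent factorizations of $\wt w$. In it the objects of $\MF(X^2,\wt w)$ are compact,
and every object has a flat representative (see \cite{EP}). By the K\"unneth formula, $(E,E')\mapsto E\boxtimes E'^\vee$ extends to
a fully faithful functor $\iota$ from $\MF(w)$-bimodules to this category, commuting with direct sums.
The trace functor on bimodules is $R\Ga\circ\De^*\circ\iota$, as one sees on representable bimodules.
The right adjoint of $\iota$ sends $\OO_\De^{\wt w}$ to the diagonal bimodule.
So if $\DD$ is the image of the diagonal bimodule under $\iota$, we have an exact triangle
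$$\DD\to\OO_\De^{\wt w}\to Q,$$
where $Q$ is right orthogonal to all $E\boxtimes E'^\vee$. Moreover, $HH_*(\MF(w))=H^*(X,\De^*\DD)$, and the boundary-bulk map is
induced by the unique lifting of the evaluation map to $\DD$.

It remains to show that $\De^*\DD=R\und\Ga_Z\HH$. The complex $\De^*\DD$ is supported on $Z$, since so are all $E\ot E'^\vee$.
For $x\in Z$ the complex $(E_x^\vee\boxtimes E_x)\ot Q$ is right orthogonal to external products of vector bundles, so it is acyclic.
Taking the fiber at $\De(x)$, we see that the derived fiber of $\De^*Q$ at $x$ is zero. Thus all derived fibers of
$R\und\Ga_Z\De^*Q$ vanish, and this complex is acyclic by \cite[Lem.\ 2.12]{Neeman}.
\end{proof}

\subsection{Bar model}\label{bar-sec}

By a {\it marking} of a simplicial $\OO_X$-module $M$ we mean a global $1$-cycle $\si$, i.e., a chain map $\OO_X[1]\to M$.
A {\it marked algebra} is a simplicial commutative $\OO_X$-algebra with a marking. Morphisms are required to preserve markings.
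The chain complex of a marked algebra $S$ is a dg-algebra under the shuffle product, and $\si^2=0$. We set
$$S_{\le n}=S/(S_{>n}+bS_{n+1}),\qquad \Tw(S)=(S_{\le n}[u^{\pm1}],\ b+u\si),$$
where $b$ is the differential of $S$. The summand $S_iu^j$ has cohomological degree $2j-i$.
The same definition applies to any dg-algebra in nonnegative homological degrees with a $1$-cycle of square zero.

Our main example is the Hochschild algebra $A$, whose sheaf of $m$-simplices is $\OO_X^{\ot_k(m+1)}$. We write its
normalized chains as $a_0[a_1|\ldots|a_m]$, and we mark it by $\si=[w]$. In every characteristic, $H_*(A)$ is the exterior algebra
on $H_1(A)=\Om^1$, where $[a]$ corresponds to $da$ (see \cite[Thm.\ 3.4.4]{Loday}).

Let $(\BB,b)$ be the normalized bar resolution of $\OO_X$ over $\OO_X\ot_k\OO_X$. As in \cite{LP} and \cite{KP}, we add to $b$ the operator
$$B_w(a_0[a_1|\ldots|a_m]a_{m+1})=\sum_{i=0}^m(-1)^ia_0[a_1|\ldots|a_i|w|a_{i+1}|\ldots|a_m]a_{m+1},$$
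so that $(b+B_w)^2=\wt w$. Since $\OO_X$ has flat dimension $n$ over $\OO_X\ot_k\OO_X$, the quotient $\BB_{\le m}$ is a flat
factorization for every $m\ge n$. The canonical truncations give a finite filtration with contractible quotients on the kernel
of $\BB_{\le m}\to\OO_X$. Hence, after the flat extension of scalars to $\De^{-1}\OO_{X^2}$, we can use $\BB_{\le m}$ to compute $\HH$.
On the diagonal $B_w$ becomes the shuffle product with $[w]$, so
$$\HH\simeq\Tw(A).$$

\subsection{The filtration}\label{filt-sec}

For a marked algebra $S$, consider the subcomplexes
$$F^m\Tw(S)=\bigoplus_j(\tau_{\ge m+j}S_{\le n})u^j,\qquad m\in\Z.$$
We have $uF^m=F^{m-1}$. The complex $F^m$ lies in degrees $\le n-2m$, and $\Tw(S)/F^m$ lies in degrees $\ge-2m$.
In particular, the filtration is finite in each degree. Passing from cycles to their homology classes gives a quasi-isomorphism from
$\gr^0$ to the complex $H_0(S)\xrightarrow{\si}\ldots\xrightarrow{\si}H_n(S)$. It follows that $\Tw$ takes
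quasi-isomorphisms to filtered quasi-isomorphisms.

From now on $F^m$ stands for $F^m\Tw(A)$, so that $\gr^m\simeq K[2m]$. Up to filtered quasi-isomorphism, the truncation level $n$
can be replaced here by any larger number. So the filtered complex $\HH$ is contravariant in the pair $(X,w)$.
For a closed subset $Y\sub X$ we get a convergent spectral sequence
\begin{equation}\label{ss-eq}
E_1^m=H^{*+2m}_Y(X,K)\ \Longrightarrow\ H^*_Y(X,\HH).
\end{equation}
Its differential $d_r$ goes from a subquotient of $H^q_Y(X,K)$ to a subquotient of $H^{q+2r+1}_Y(X,K)$.
Note also that $K$, and hence all $F^m$ and $\HH$, are acyclic outside $\Si$.

\begin{lem}\label{range-lem}
If $\Si$ has codimension $\ge c$ in $X$, then $H^q_Y(X,K)=0$ for $q<c$. If $k$ is a field, then $H^q_Y(X,K)=0$ unless $n-d\le q\le n+d$.
\end{lem}

\begin{proof}
The ideal of $\Si$ has depth $\ge c$, so the Koszul complex $K$ has cohomology sheaves only in degrees $[c,n]$. Over a field we can take
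$c=n-d$. These sheaves are supported on a Noetherian space of dimension $d$, so $H^i_Y$ vanishes on them for $i>d$.
\end{proof}

\section{The exponential}

In this section $N\ge1$ is an integer such that $N!$ is invertible in $k$.

\subsection{The truncated exponential as a homomorphism}\label{trunc-sec}

The set of $m$-simplices of the circle is the pointed set $\{0,1,\ldots,m\}$. Let $\Lambda_m$ be the abelian group with generators
$e_0,\ldots,e_m$ and the relation $e_0=0$. Define a graded simplicial algebra $P=\bigoplus_{i=0}^NP^i$ by letting the sheaf of $m$-simplices
of $P^i$ be $\bigwedge^i\Lambda_m\ot\Om^i$. The product is the wedge product in both factors, so it is commutative.
This is a truncation of the algebra of functions on infinitesimal simplices (cf.\ \cite{BM}). The formula
$$h(a_0\ot\ldots\ot a_m)=\prod_{s=0}^m(a_s+e_s\ot da_s)$$
is functorial in the pointed set, and defines a surjective homomorphism $h:A\to P$.

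The only nondegenerate monomial in $\bigwedge^i\Lambda_\bullet$ is $e_1\we\ldots\we e_i$, in simplicial degree $i$. So $P^i=\Om^i[i]$, and
the shuffle product of an $i$-form and a $j$-form is $\binom{i+j}{i}$ times their wedge product. We divide by $i!$ in degree $i$
to identify the chain algebra of $P$ with the truncated exterior algebra. Then
\begin{equation}\label{h-eq}
h(a_0[a_1|\ldots|a_i])=\frac1{i!}\,a_0\,da_1\we\ldots\we da_i\qquad(i\le N).
\end{equation}
In particular, $h$ induces the identity on $H_i=\Om^i$ for $i\le N$. We mark $P$ by $h(\si)=dw$, so that $\Tw(P)=K^{\le N}[u^{\pm1}]$.

The class $\hat\at(E)$ is the value on $E$ of a morphism of Fourier-Mukai kernels
$\hat\at^{\rm univ}:\OO_\De^{\wt w}\to\De_*L_w^\vee$, whose definition in \cite[Sec.\ 1.1]{KP} works over any base.
Iterating it, we get a morphism $\OO_\De^{\wt w}\to\De_*K^{\le N}$ whose value on $E$ is $\exp_N(\at(E))$.

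\begin{lem}\label{trunc-lem}
This morphism is adjoint to $\Tw(h):\HH\to K^{\le N}[u^{\pm1}]$.
\end{lem}

\begin{proof}
We follow the proof of \cite[Thm.\ 2.5]{KP}. Define $\nu:\BB\to\Om^1\ot\BB$ by
$$\nu(a_0[a_1|\ldots|a_m]a_{m+1})=a_0da_1\ot[a_2|\ldots|a_m]a_{m+1},$$
and $\nu=0$ for $m=0$. Then $\nu b=-(1\ot b)\nu$ and $\nu B_w=dw\ot\id-(1\ot B_w)\nu$. So $\id+\nu$ is a closed morphism
$\BB_{\le m}\to L_w^\vee\ot\BB_{\le m-1}$ for all $m>n$. Its composition with the augmentation factors through the two-term resolution of
$\OO_\De^{\wt w}$ from \cite[Lem.\ 1.2(i)]{KP}, and by that lemma it represents $\hat\at^{\rm univ}$.
The $N$th iterate, projected to $\De_*S^NL_w^\vee$, sends $a_0[a_1|\ldots|a_i]a_{i+1}$ to $\binom Nia_0a_{i+1}da_1\we\ldots\we da_i$.
Dividing by $N(N-1)\cdots(N-i+1)$ we get \eqref{h-eq}.
\end{proof}

\subsection{Partial splitting}\label{split-sec}

We will use two facts about symmetric powers of flat simplicial modules. They preserve quasi-isomorphisms
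\cite[I.4.2.2.1]{Illusie}, and their derived functors satisfy $L\Sym^j(M[1])\simeq(L\bigwedge^jM)[j]$ \cite[I.4.3.2.1]{Illusie}.
In particular, for flat $M$ and $j\ge1$,
\begin{equation}\label{conn-eq}
H_i(M)=0\text{ for }i\le N\quad\Longrightarrow\quad H_i(\Sym^jM)=0\text{ for }i<N+j.
\end{equation}
Indeed, $M[-1]$ has a flat model vanishing in simplicial degrees $<N$, and so do its exterior powers.

Consider the graded algebra $R=\Sym(P^1)$, marked by $dw$, and the natural homomorphism $\rho:R\to P$. We have
$R^j\simeq\Om^j[j]$, and $H_*(R)$ is the exterior algebra on $\Om^1$. The quasi-isomorphisms of dg-algebras
$$R\longleftarrow\bigoplus_j\tau_{\ge j}R^j\longrightarrow\bigoplus_j\Om^j[j]$$
identify $\Tw(R)$ with $K[u^{\pm1}]$, and $\Tw(\rho)$ with the projection to $K^{\le N}[u^{\pm1}]$.

Set $J=\ker(h)$ and $B=h^{-1}(P^1)\sub A$. The module $B$ contains the marking $\si$. We have an exact sequence
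\begin{equation}\label{B-eq}
0\to J\to B\to P^1\to0.
\end{equation}
Its terms are flat, since $h$ is a surjection of flat modules. Also, $H_i(J)=0$ for $i\le N$, and $H_i(J)=\Om^i$ for $i>N$.

\begin{prop}\label{split-prop}
The projection $F^0/F^N\to\gr^0\simeq K$ has a canonical section $\kappa$ in the $\Z$-graded derived category of $\OO_X$-modules.
It is compatible with base change in $k$ and with decreasing $N$.
\end{prop}

\begin{proof}
By \eqref{B-eq}, the kernel of $\Sym^jB\to R^j$ has a filtration with quotients $\Sym^aJ\ot R^{j-a}$, $1\le a\le j$.
By \eqref{conn-eq}, it has no homology in degrees $<N+j$. So the only homology of $\Sym^jB$ in degrees $<N+j$ is $\Om^j$, in degree $j$,
and it is generated by products of classes in $H_1(B)$. Consider the complex
$$K_B=\Bigl(\bigoplus_{j=0}^n\bigl(\tau_{\ge j}\Sym^jB\big/\tau_{\ge j+N}\Sym^jB\bigr)u^j,\ b+u\si\Bigr).$$
By the above, the natural map $K_B\to K$ is a quasi-isomorphism. On the other hand, the homomorphism $\Sym(B)\to A$ induces a chain map
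$K_B\to F^0/F^N$. Its composition with the projection to $K$ is the same quasi-isomorphism, by multiplicativity. This defines $\kappa$.
All the steps are functorial with respect to base change, and with respect to the inclusion of the module $B$ for $N+1$ into the one for $N$.
\end{proof}

The maps $u^i\kappa$ give an isomorphism $\bigoplus_{i=0}^{N-1}u^iK\simeq F^{1-N}/F^1$.
Suppose that $\Si$ has codimension $\ge c$ and that $q<c+2N$. By Lemma \ref{range-lem}, the groups $H^{q-1}_Y$ and $H^q_Y$ vanish on $\gr^m$ for
$m\le-N$. So we get canonical maps
\begin{equation}\label{I-eq}
I^q:H^q_Y(X,\HH)\simeq H^q_Y(X,F^{1-N})\to\bigoplus_{i=0}^{N-1}u^iH^{q-2i}_Y(X,K)\to H^q_Y(X,K),
\end{equation}
where the last arrow is the projection to the summand with $i=0$. Whenever they are defined, these maps do not depend on $N$. They
commute with base change and with enlarging $Y$.

\subsection{Key lemma}\label{key-sec}

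Now let $k$ be a field. Let $X_\Si$ be the topological space $\Si$ equipped with the sheaf-theoretic restriction of $\OO_X$.
Complexes on $X$ that are acyclic outside $\Si$ form the derived category of this ringed space. So to construct morphisms
between $\HH$, $F^m$ and $K$ we can work on $X_\Si$.

By a {\it multiplicative lifting} of $h$ we mean a commutative square of marked algebras on $X_\Si$,
$$\begin{CD}
S@>{\psi}>>R\\
@V{\varphi}VV @VV{\rho}V\\
A@>{h}>>P
\end{CD}$$
in which $\varphi$ is a quasi-isomorphism and $\psi$ is surjective. Then $\psi$ is also a quasi-isomorphism, since it induces on homology
a map of exterior algebras that is bijective on $H_1$. So a lifting defines an isomorphism in $D(X)$,
$$\Phi=\Tw(\psi)\circ\Tw(\varphi)^{-1}:\HH\to K[u^{\pm1}],$$
whose composition with the projection to $K^{\le N}[u^{\pm1}]$ is $\Tw(h)$.

\begin{lem}\label{key-lem}
(i) If $N\ge d+1$, then a multiplicative lifting exists.

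\noindent
(ii) If $N\ge d+2$, then $\Phi$ does not depend on the lifting.

\noindent
(iii) For any lifting and any $q<n-d+2N$, the map $H^q_Y(X,\HH)\to H^q_Y(X,K)$ given by the coefficient of $u^0$ in $\Phi$ is $I^q$.
\end{lem}

\begin{proof}
Let $\hat B=\Cone(\si:\OO[1]\to B)$ and $L=\Cone(dw:\OO[1]\to\Om^1[1])$. From \eqref{B-eq} we get an exact sequence
\begin{equation}\label{cone-eq}
0\to J\to\hat B\to L\to0.
\end{equation}
We first show that the isomorphisms $\Phi$ are parametrized by splittings of this sequence in the derived category of $X_\Si$.

Let $s:L\to\hat B$ be a splitting. Represent it by a chain map $f:L'\to\hat B$, where $L'$ is a flat complex in nonnegative
homological degrees and the composition $L'\to L$ is a quasi-isomorphism. Compose $f$ with the projection $\hat B\to\OO[2]$ and set
$$M=\Cone(L'\to\OO[2])[-1].$$
This is a flat module, marked by the inclusion of $\OO[1]$. The component $L'\to B$ of $f$, together with $\si$, gives a marked map $M\to B$.
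The composition $M\to P^1$ is a quasi-isomorphism, since it is one on the cones of the markings. It is surjective, since $P^1$ is
concentrated in one degree. Hence $\Sym(M)\to R$ is a surjective quasi-isomorphism. The map $\Sym(M)\to A$ is also a
quasi-isomorphism, as both homology algebras are exterior algebras on $H_1$. So $\Sym(M)$ is a multiplicative lifting.

The corresponding isomorphism $\Phi_s$ depends only on $s$. Indeed, the construction is functorial in $(L',f)$, so the isomorphism
is unchanged when we replace $L'$ by a flat resolution. After such replacements, two representatives of $s$ become
homotopic maps from the same $L'$. Then both factor through the map from the cylinder of $L'$ given by the homotopy.

Conversely, let $S$ be any lifting, and set $M_0=\psi^{-1}(R^1)$. This is a marked submodule of $S$. It is quasi-isomorphic to $R^1=P^1$, and
$\varphi(M_0)\sub B$. Let $L'$ be a flat resolution of the cone of the marking of $M_0$. It represents a splitting $s$, and the
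corresponding module $M$ maps to $M_0$. The homomorphism $\Sym(M)\to S$ is compatible with the maps to $A$ and $R$, so $\Phi=\Phi_s$.

Now we prove (i) and (ii). The obstruction to splitting \eqref{cone-eq} lies in $\Hom(L,J[1])$, and two splittings differ by an element
of $\Hom(L,J)$. The complex $L$ is an extension of $\OO[2]$ by $\Om^1[1]$, and $J$ is an iterated extension of the $\Om^i[i]$ with $N<i\le n$.
So $\Hom(L,J[e])$ has a filtration by subquotients of the groups
$$H^{i+e-1}(X_\Si,T_X\ot\Om^i),\qquad H^{i+e-2}(X_\Si,\Om^i),\qquad i\ge N+1.$$
These have degree $\ge N+e-1$. By Grothendieck's vanishing theorem they are zero if $N+e-1>d$.
Taking $e=1$ and $e=0$ we get (i) and (ii).

In (iii) we can assume that $S=\Sym(M)$. Consider the complex
$$K_M=\Bigl(\bigoplus_{j=0}^n(\tau_{\ge j}\Sym^jM)u^j,\ b+u\si\Bigr)\simeq K.$$
It maps naturally to $F^0\Tw(S)$. The composition with $\Tw(\psi)$ is the inclusion $K\sub K[u^{\pm1}]$.
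The composition with $\Tw(\varphi)$ is a morphism $\wt\kappa:K\to F^0$. Modulo $F^N$ it factors through the map $K_M\to K_B$,
so it lifts $\kappa$. Thus $\Phi^{-1}$ is the $u$-linear extension of a lifting of $\kappa$.

Take a class $\sum_iu^ix_i$ of degree $q$, where $x_i\in H_Y^{q-2i}(X,K)$. By Lemma \ref{range-lem}, $x_i=0$ for $i\ge N$. For $i<0$ the class
$u^i\wt\kappa(x_i)$ comes from $F^1$. Hence $I^q(\sum_iu^i\wt\kappa(x_i))=x_0$, as required.
\end{proof}

Assume that $p\ge d+2$, take $N=p-1$, and choose a multiplicative lifting. We define
$$\exp(\at^{\rm univ}):\OO_\De^{\wt w}\to\De_*K$$
to be the morphism adjoint to $\Phi$, and we let $\exp(\at(E))$ be its value on $E$. By Lemmas \ref{trunc-lem} and \ref{key-lem}(ii), these classes
have the properties stated in the Introduction. If $p>n$, then $K^{\le N}=K$ and $\Phi=\Tw(h)$, so we get the usual HKR isomorphism and the
exponential of \cite{KP}. The same is true in characteristic zero for any $N>n$.

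\subsection{Proof of Theorem A}

Let $N=p-1$.

(i) By Proposition \ref{diag-prop} and Lemma \ref{key-lem}(i), we have isomorphisms
$$HH_*(\MF(w))\simeq H^*_Z(X,\HH)\xrightarrow{\ \Phi\ }H^*_Z(X,K[u^{\pm1}]).$$
Since $N\ge d+1$, Lemma \ref{range-lem} shows that $H^q_Z(X,K)=0$ for $q\ge n-d+2N$. So by Lemma \ref{key-lem}(iii), the $u$-linear map
induced by $\Phi$ is determined by the canonical maps $I^q$. In particular, it does not depend on the lifting, even for $p=d+2$.
This is the isomorphism \eqref{main-eq}.

The value on $E$ of the adjunction morphism $\OO_\De^{\wt w}\to\De_*\HH$ is a map $E\to\HH\ot E$, which corresponds to $\beta_E$ by duality.
This is proved in \cite[Sec.\ 3.4]{KP} using only adjunction and the projection formula, so it holds in any characteristic.
Composing with $\Phi$, we see that $\exp(\at(E))$ corresponds by duality to $\Phi\circ\beta_E$. In other words,
$\Phi\circ\beta_E$ is the map $x\mapsto\str(\exp(\at(E))\cdot x)$. It remains to apply Proposition \ref{diag-prop}.

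(ii) Consider the spectral sequence \eqref{ss-eq} with $Y=Z$. By Proposition \ref{split-prop} and $u$-linearity, $d_r=0$ for $r<N$.
For $r\ge N=d$ we have $2r+1>2d$, so $d_r=0$ by Lemma \ref{range-lem}. Thus the spectral sequence degenerates, and the assertion follows from
Proposition \ref{diag-prop}.
\qed

\begin{rem}
For $d=0$ there is no restriction on $p$. Choose \'etale coordinates $x_1,\ldots,x_n$ near $\Si$. Then $K$ is the tensor product of the complexes
$[\OO\to\OO\,dx_j]$. Composing the corresponding $n$ projections of $\hat\at^{\rm univ}$, we get the map
$$a_0[a_1|\ldots|a_i]\mapsto\sum_{j_1<\ldots<j_i}a_0\,\partial_{j_1}a_1\cdots\partial_{j_i}a_i\,dx_{j_1}\we\ldots\we dx_{j_i}.$$
It preserves the filtrations and is the identity on $\gr^m$. Since $H^q_Z(X,K)=0$ for $q\ne n$, it induces the isomorphism \eqref{main-eq}.
So in this case $\exp(\at(E))$ can be replaced under the supertrace by the ordered product of the partial Atiyah classes, as in the formula of \cite{PV}.
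\end{rem}

\section{Integrality}

\subsection{Proof of Theorem B(i)}

The morphism $\beta_E$ is defined over $V$ in the same way as over a field, and it commutes with restriction to the fibers.
The number $(p-1)!$ is invertible in $V$, and the relative critical locus has codimension $\ge c$ in $X$.
So for $q<c+2(p-1)$ we can use \eqref{I-eq}, with $N=p-1$ and $Y=X$, to define
$$I^q(\beta_E(x))\in H^q(X,K).$$
Here we take the part of $x$ that has the parity of $q$.

On the generic fiber we can increase $N$ without changing $I^q$. For $N>n$, Lemma \ref{key-lem}(iii) shows that $I^q$ is a component of
the HKR isomorphism $\Tw(h)$. By the proof of Theorem A(i), our class therefore restricts to $\tau^q(x)$.

Suppose that both critical loci have dimension $\le p-2$. Then we can take $c=n-(p-2)$. By Lemma \ref{range-lem}, the cohomology of $K$ on either
fiber vanishes in degrees $\ge c+2(p-1)=n+p$. On the special fiber the maps $I^q$ are the components of \eqref{main-eq}, which gives the last assertion.
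\qed

\subsection{Proof of Theorem B(ii)}

Let $X_m$ be the total space of $\OO(1)\oplus\OO(-1)$ over $\PP^m_V$. Let $x$ and $y$ be the tautological sections of $\OO(1)$ and $\OO(-1)$ on $X_m$,
and set $w=xy$. The critical locus is the zero section. Consider the matrix factorization
$$E=[\OO\xrightarrow{x}\OO(1)\xrightarrow{y}\OO].$$

Filter $K$ by the powers of the ideal generated by $\Om^1_{\PP^m}$. The relative Koszul complex is quasi-isomorphic to $\OO_{\PP^m}[-2]$, so the
quotients are quasi-isomorphic to $\Om^i_{\PP^m}[-i-2]$. Their cohomology is concentrated in even degrees. Hence $H^*(X_m,K)$ is a free module of rank one over
$V[\xi]/(\xi^{m+1})$, where $\xi=\at(\OO(1))$. It has a generator $\theta$ of degree $2$, which restricts to a generator for $X_{m-1}$.

On the generic fiber write $\str(\exp(\at(E)))=\theta\sum_it_i\xi^i$. Take $m=p$ and restrict to the zero section. There $E$ becomes
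$\OO\oplus\OO(1)[1]$, and $\theta$ becomes $a\xi$ for some $a\in V$. So
$$a\xi\sum_it_i\xi^i\equiv1-e^\xi\mod\xi^{p+1}.$$
Thus $at_{p-1}=-1/p!$, and therefore $t_{p-1}\notin V$. Restricting to $X_{p-1}$, we find that $\tau^{2p}(\id_E)=t_{p-1}\theta\xi^{p-1}$ does not come
from $H^{2p}(X_{p-1},K)=V\cdot\theta\xi^{p-1}$.
\qed

\section{The case $d\ge p$}

In this section $k$ is algebraically closed of characteristic $p$.

\subsection{Multiple fibers}

Let $\LL$ be a line bundle on $X$ with a trivialization of $\LL^p$. Let $y$ be a section of $\LL$ whose zero scheme $D$ is a smooth divisor,
and set $w=y^p$. The form
$$\eta=dw/w$$
is regular on $X$. Locally it equals $df/f$, where the unit $f$ is the $p$th power of a generator of $\LL$.
Let $[D]\in H^1_D(X,\Om^1)$ be the class of $D$, given locally by $dt/t$ for an equation $t$ of $D$.

\begin{lem}\label{diff-lem}
If $\eta\we[D]^p\ne0$ in $H^p_D(X,\Om^{p+1})$, then the connecting homomorphism
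$$\partial:H^1_D(X,F^0/F^{p-1})\to H^2_D(X,\gr^{p-1})=H^{2p}_D(X,K)$$
is nonzero.
\end{lem}

\begin{proof}
Since $\eta\we dw=0$, multiplication of $p$-forms by $\eta$ is a chain map $K\to\Om^{p+1}[-p]$. We will find a class $\zeta$ with
$\eta\we\partial\zeta=\pm\eta\we[D]^p$. The section $y$ is a map from $X$ to the total space of $\LL$, and all our data are pulled back under it.
So it is enough to find $\zeta$ when $X$ is the total space of a line bundle and $y$ is the tautological section.

In this case $\G_m$ acts on $X$, with $y$ of weight $1$ and $w$ of weight $p$. Choose a finite covering of $X$ by preimages of affine open subsets
of the base. We compute cohomology with supports in $D$ by the fiber of the restriction map between the \v{C}ech complexes for $X$ and $X\setminus D$.
As coefficients we use the truncated Hochschild complexes of the coordinate rings. This is legitimate since the homology sheaves $\Om^i$ are quasicoherent.
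The resulting complexes are graded by weight. The groups $H^*_D(X,\Om^i)$ have only weights $\le0$, and $\si$ raises the weight by $p$.
So the elements of positive weight form a filtered acyclic subcomplex, and we pass to the quotient by it.

The function $1/w$ on $X\setminus D$ gives a cocycle $\alpha$ with coefficients in $\OO_X\sub A$, of degree $1$ and weight $-p$.
Up to sign, $\si\alpha$ represents the boundary in $H^0_D(X,A)$ of the Hochschild cycle $w^{-1}[w]$ on $X\setminus D$.

To compute this class we use the Dennis trace. It is a morphism of sheaves of ring spectra from $K$-theory to Hochschild homology (see \cite{BGT}),
and it sends the class of a unit $f$ to $f^{-1}[f]$ (see \cite[Sec.\ 8.4]{Loday}). So $\pm\si\alpha$ represents the trace of the class of
$\OO_X/(w)$ in the Grothendieck group with supports in $D$. Let $\ell=[\OO(-D)]$. In this group we have
$$[\OO_X/(w)]=(1+\ell+\ldots+\ell^{p-1})[\OO_D]\equiv(1-\ell)^{p-1}[\OO_D]=[\OO_D]^p\mod p.$$
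Since $A=\OO_X\oplus\tau_{\ge1}A$ and $H^0_D(X,\OO)=0$, the trace of $[\OO_D]$ lies in $H^0_D(X,\tau_{\ge1}A)$. Its image in $H^1_D(X,\Om^1)$ is $\pm[D]$.
Indeed, this can be checked locally, where $[\OO_D]$ is the boundary of the class of an equation of $D$. By multiplicativity, the class of $\si\alpha$ lifts
to a class in $H^0_D(X,\tau_{\ge p}A)$ whose image in $H^p_D(X,\Om^p)$ is $\pm[D]^p$.

Thus, denoting by $\delta$ the sum of the \v{C}ech and Hochschild differentials, we can write
$$\si\alpha=\gamma+\delta\alpha'.$$
Here $\gamma$ is a cocycle with coefficients in $\tau_{\ge p}A$ that lifts $\pm[D]^p$, and $\alpha'$ has coefficients in $\tau_{\ge1}A$.
We can take both to be of weight $0$. Then $\si\alpha'$ has positive weight, so it is zero in our quotient. The cochain $\alpha-u\alpha'$ has
coefficients in $F^0$, and
$$(\delta+u\si)(\alpha-u\alpha')=u\gamma$$
has coefficients in $F^{p-1}$. So $\alpha-u\alpha'$ defines a class $\zeta\in H^1_D(X,F^0/F^{p-1})$, and $\partial\zeta$ is represented by the image of $\gamma$,
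a cocycle with coefficients in $\Om^p$. Hence $\eta\we\partial\zeta=\pm\eta\we[D]^p$.
\end{proof}

\subsection{Construction of the example}

Let $\wt C$ be an ordinary elliptic curve. It contains $\mu_{p^2}$, and we set $C=\wt C/\mu_{p^2}$. The group
$G=\G_m\times\mu_p\times\mu_{p^2}$ acts on $\wt C$ by translations through its last factor. Let it act on $\A^{p+1}\times\A^1$, with coordinates
$x_a$ ($a\in\F_p$), $z$ and $y$, by the following weights in $\Z\oplus\Z/p\oplus\Z/p^2$:
$$x_0:(1,0,1),\qquad x_a:(1,a,0)\text{ for }a\ne0,\qquad z:(p,1,0),\qquad y:(0,1,0).$$
Let $U\sub\A^{p+1}$ be the open set where at least two of the coordinates $x_a,z$ are nonzero. Any two of the vectors $(1,a)$, $(p,1)$ generate
$\Z\oplus\Z/p$, so $\G_m\times\mu_p$ acts freely on $U$. Hence $G$ acts freely on $U\times\A^1\times\wt C$, and the quotient
$$W=(U\times\A^1\times\wt C)/G$$
is smooth of dimension $p+2$. It is open in the quotient $\overline W$ of $\PP(1,\ldots,1,p)\times\A^1\times\wt C$ by $\mu_p\times\mu_{p^2}$, so it
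is quasiprojective. It has a natural map to $C$.

A weight $\chi$ defines a line bundle $\OO(\chi)$ on $W$. The coordinate $y$ is a section of $\LL=\OO(0,1,0)$, and $w=y^p$ is a function.
The bundle $\OO(0,0,1)$ is the pull-back of a line bundle $\MM$ on $C$. Since $H^0(\wt C,\OO)=k$, the order of $\MM$ is exactly $p^2$.

We will take $X$ to be an open part of a hypersurface in $W$. Consider the toric variety
$$Y=\bigl((\A^{p+1}\setminus0)\times\A^1\bigr)/G=\Proj\bigoplus_{i\ge0}k[x_a,z,y]_{(ip^2,0,0)}.$$
It is projective over $\Spec k[w]$. The sheaf $\OO_Y(1)$ is an ample line bundle, since it is generated by the $x_a^{p^2}$ and $z^p$.
The projection $\overline W\to Y$ is proper, and $W$ is the preimage of an open subset $Y^\circ$. The complement of $Y^\circ$ consists of $p+1$ irreducible
curves, on each of which only one of the coordinates $x_a,z$ is nonzero.

For a set $S$ of coordinates, let $Y_S\sub Y$ and $W_S\sub W$ be the strata where exactly the coordinates in $S$ are nonzero. When they are nonempty, we have
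$Y_S=\G_m^S/G$ and $W_S=(\G_m^S\times\wt C)/G$. The map $W_S\to Y_S$ is smooth, because it is a surjective homomorphism of algebraic groups whose
kernel is a quotient of $\wt C$. If $y\in S$, then $w$ is a character of the torus $Y_S$. It is not a $p$th power, because $y$ is not $G$-invariant.
So $Y_S\cap\{w=1\}$ is smooth.

Choose $m$ prime to $p$ such that $\OO_Y(m)$ is very ample. By Bertini's theorem, there is a divisor $H\in|\OO_Y(m)|$ transversal to all $Y_S$ and to all
$Y_S\cap\{w=1\}$. In particular, $H$ misses those of dimension zero. Its preimage $X'\sub W$ is transversal to all $W_S$ and $W_S\cap\{w=1\}$.
So $X'$ is smooth of dimension $p+1$, the divisor $D=X'\cap\{y=0\}$ is smooth, and $1$ is not a critical value of $w$ on $X'$.

The divisor $H$ meets $Y\setminus Y^\circ$ in finitely many points, at which $w\ne0,1$. Away from the corresponding values, the map $w:X'\to\A^1$ is proper.
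Over this open set the critical values form a closed subset not containing $1$, so there are finitely many of them.
Thus, removing finitely many fibers $w^{-1}(t)$ with $t\ne0$, we get an open subset $X\sub X'$ on which $0$ is the only critical value.
Since $dw=w\eta$, the critical locus of $w$ on $X$ is $D$ as a set. It is projective of dimension $p$.

\begin{lem}\label{nonzero-lem}
On $X$ one has $\eta\we[D]^p\ne0$ in $H^p_D(X,\Om^{p+1})$.
\end{lem}

\begin{proof}
Let $\xi,\lambda\in H^1(X,\Om^1)$ be the first Chern classes of $\OO(1,0,0)$ and $\LL$. Since $\MM$ has degree zero, its class in $H^1(C,\Om^1)$ vanishes.
So the divisor $\{x_a=0\}$ has class $\xi+a\lambda$ for every $a\in\F_p$. Differentiating the identity $\prod_a(\xi+a\lambda)=\xi^p-\xi\lambda^{p-1}$
in the polynomial ring $\F_p[\xi,\lambda]$ with respect to $\xi$, we get
$$\sum_{a\in\F_p}\prod_{a'\ne a}(\xi+a'\lambda)=-\lambda^{p-1}.$$
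The divisors $D$ and $\{x_{a'}=0\}$, $a'\ne a$, meet transversally along the smooth projective curve $\Ga_a=X\cap W_{\{x_a,z\}}$. Hence
$$[D]^p=[D]\lambda^{p-1}=\pm\sum_a[\Ga_a]\quad\text{in }H^p_D(X,\Om^p).$$
Let $\varepsilon$ be a nonzero element of $H^1(C,\OO)$. Since $D$ is proper, we have the trace map $H^{p+1}_D(X,\Om^{p+1})\to k$. By the projection formula
for Hodge cohomology with supports (see \cite{CR}), it sends $\varepsilon\we\eta\we[D]^p$ to $\pm\sum_a\int_{\Ga_a}\varepsilon\we\eta$.

The restriction of $\eta$ to a smooth connected projective curve depends only on the restriction of $\LL$, and it is zero exactly when the latter
is trivial. Indeed, a trivialization of $\LL^p$ on such a curve is unique up to a scalar. Also, $df=0$ means that $f$ is a $p$th power, and in this case
the local generators of $\LL$ with $p$th power $1$ glue to a global generator.

On $\Ga_a$ the sections $x_a$ and $z$ vanish nowhere. For $a\ne0$ the section $z/x_a^p$ has weight $(0,1,0)$. So it trivializes $\LL$, and $\eta|_{\Ga_a}=0$.
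For $a=0$ the section $z/x_0^p$ has weight $(0,1,-p)$, so $\LL\simeq\MM^p$ on $\Ga_0$.

Finally, the closure of $Y_{\{x_0,z\}}$ is $\Proj k[x_0^{p^2},z^p]=\PP^1$, on which $\OO_Y(1)$ has degree one. So $H$ meets $Y_{\{x_0,z\}}$ in $m$ points.
We have $W_{\{x_0,z\}}=Y_{\{x_0,z\}}\times C$, since $\G_m^2/(\G_m\times\mu_p)$ has the coordinate $z^p/x_0^{p^2}$, which is fixed by $\mu_{p^2}$.
Thus $\Ga_0$ is the disjoint union of $m$ copies of $C$. On each of them $\eta$ restricts to the same form $\eta_C$, and $\eta_C\ne0$ because $\MM^p$ is nontrivial.
So the above trace equals $\pm m\int_C\varepsilon\we\eta_C$, which is nonzero by Serre duality.
\end{proof}

\subsection{Proof of Theorem C}

For $d=p$ we take the pair $(X,w)$ constructed above. For $d>p$ we replace $X$ by $X\times\PP^{d-p}$. The class $\eta\we[D]^p$ remains nonzero, as one sees by
restricting to $X\times\{\mathrm{pt}\}$.

In both cases $Z=\Si=D$ as sets. The complex $K$ has coherent cohomology supported on the projective scheme $D$, so $H^*_D(X,K)=H^*(X,K)$ is
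finite-dimensional. The filtration $F$ gives
$$\dim H^q_D(X,\HH)\le\sum_m\dim H^{q+2m}(X,K)$$
for every $q$. By Lemmas \ref{diff-lem} and \ref{nonzero-lem}, the map $H^2_D(X,\gr^{p-1})\to H^2_D(X,F^0/F^p)$ is not injective.
So the inequality is strict for $q=2$. It remains to add the inequalities for $q=1,2$ and apply Proposition \ref{diag-prop}.
\qed

\end{document}
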